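\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newcommand{\kk}{\mathbf{k}}
\newcommand{\kh}{\mathbf{k}[[h]]}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hsp}{\hspace*{18pt}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}

\title{A short proof of the flatness criterion for\\
quadratic algebras and quantum semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A decomposition $V\ot V=I_1\oplus\dots\oplus I_n$, where $V$ is a
finite-dimensional vector space, gives rise to $n$ quadratic algebras,
to a quantum semigroup, and to operator algebras
$A_k\subset\End(V^{\ot k})$. By a theorem of Donin and Shnider, a formal
deformation of the decomposition deforms the quadratic algebras and the
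quantum semigroup flatly, provided that the $A_k$ are semisimple and
keep their dimensions. We derive the whole theorem from two applications
of the fact that a matrix congruent to the identity modulo $h$ is
invertible. The proof uses no Hochschild cohomology, no trivialization
of the deformed algebras and no Lie theory, and it is valid over any
field.

For Hecke and Birman-Wenzl symmetries the hypothesis that the proof
needs can be read off from the defining relations. For the Yang-Baxter
operators of Drinfeld-Jimbo quantum groups it follows, as in the work of
Donin and Shnider, from a theorem of Drinfeld.
\end{abstract}

\section{Quadratic algebras, quantum semigroup, and projectors}
\label{s1}

Let $\kk$ be a field. The ground ring will be $\kk$ or $\kh$, and
subalgebras always contain $1$. The terminology is that of \cite{DS}.

Let $W$ be a free module of finite rank and $I$ a direct summand of
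$W^{\ot2}$. We write $I^k$ for the sum, and $I^{(k)}$ for the
intersection, of the submodules
$W^{\ot(s-1)}\ot I\ot W^{\ot(k-s-1)}$, $1\le s<k$. A pair $(I,J)$ is
\emph{well situated} when $W^{\ot k}=I^{(k)}\oplus J^k$ for every
$k\ge2$. The \emph{quadratic algebra} $(W,J)$ is the quotient of the
tensor algebra of $W$ by the ideal generated by $J$. Its component of
degree $k$ is $W^{\ot k}/J^k$.

For an operator $X$ on $W^{\ot2}$, let $X_s$ be the operator on
$E=W^{\ot k}$ which applies $X$ to the factors $s,s+1$. The subalgebra
of $\End(E)$ generated by $X_1,\dots,X_{k-1}$ is denoted by $A_k(X)$.

Now take a decomposition $W^{\ot2}=I_1\oplus\dots\oplus I_n$ with
projectors $P_1,\dots,P_n$. Put $J_m=\bigoplus_{i\ne m}I_i$ and
$P_{i,s}=(P_i)_s$, and let $A_k=A_k(I_1,\dots,I_n)$ be the subalgebra of
$\End(E)$ generated by all $P_{i,s}$. Since $\sum_iP_i=1$, for any fixed
$m$ the $P_{i,s}$ with $i\neq m$ already generate $A_k$. By definition,
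\begin{equation}\label{e1}
J_m^k=\sum_{i\ne m,\ s}\Img P_{i,s},\qquad
I_m^{(k)}=\bigcap_{i\ne m,\ s}\Ker P_{i,s}.
\end{equation}

Identify $\End(W)^{\ot k}=\End(E)=E\ot E^*$. The \emph{quantum
semigroup} $M=M(W;I_1,\dots,I_n)$ is the quadratic algebra generated by
$\End(W)$ with the relations $\sum_iI_i\ot I_i^\perp$, where
$I_i^\perp\subset(W^{\ot2})^*$ is the annihilator of $I_i$; see
\cite{Ma}, \cite{FRT}, \cite{DS}. We have
$I_i\ot I_i^\perp=P_i\End(W^{\ot2})(1-P_i)$, so the relations are the
operators whose diagonal blocks vanish. They are spanned by the
commutators $[P_i,X]$: such a commutator has zero diagonal blocks, and
$P_iXP_j=[P_i,P_iXP_j]$ for $i\ne j$. Hence the relations in degree $k$
are spanned by the elements
\[
[P_{i,s},v\ot\varphi]=P_{i,s}v\ot\varphi-v\ot\varphi P_{i,s},
\qquad v\in E,\ \varphi\in E^*.
\]
As the $P_{i,s}$ generate $A_k$, these relations define the tensor
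product over $A_k$ of the right module $E^*$ and the left module $E$.
Thus the component of degree $k$ of $M$ is
\begin{equation}\label{e2}
M^k\cong E^*\ot_{A_k}E.
\end{equation}
This description is well known, often in the form that $M^k$ is the
coalgebra whose dual is the commutant of $A_k$. For general ground rings
see \cite{Oe}.

Let $U$ be a finite-dimensional vector space over $\kk$. A submodule
$L\subset U[[h]]$ is \emph{splitting} if it is a direct summand, or
equivalently if its rank equals the dimension of its image $L_0\subset U$
at $h=0$. In that case $L\cap hU[[h]]=hL$, so that
\begin{equation}\label{e3}
L/hL=L_0,
\end{equation}
and $L$ is called a \emph{deformation} of $L_0$.

Let $V$ be a finite-dimensional vector space,
$V^{\ot2}=\bigoplus_iI_i$, and let $I_{ih}$ be deformations of the
$I_i$. The map $\bigoplus_iI_{ih}\to V^{\ot2}[[h]]$ is invertible modulo
$h$, hence invertible. So the constructions above apply to $W=V[[h]]$.
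They give algebras $(V[[h]],J_{mh})$ and
$M(V[[h]];I_{1h},\dots,I_{nh})$, which reduce modulo $h$ to $(V,J_m)$ and
$M(V;I_1,\dots,I_n)$. Such a deformation is \emph{flat} if each of its
homogeneous components is a free $\kh$-module.

\section{Flatness and semisimplicity}
\label{s2}

In this section $E$ and $F$ are free $\kh$-modules of finite rank. Their
submodules are again free of finite rank. We use two basic properties of
a semisimple algebra \cite{Pie}: each two-sided ideal has its own unit
element, and each submodule of a module has a complement.

\begin{proposition}\label{p1}
Let $L\subset F$ be a submodule and $u:F\to L$ a $\kh$-linear map such
that $(1-u)L\subset hL$. Then $F=L\oplus\Ker u$.
\end{proposition}

\begin{proof}
In a basis of $L$ the matrix of $u|_L$ is congruent to the identity
modulo $h$, so it is invertible. Then $(u|_L)^{-1}u$ is a projection of
$F$ onto $L$ with kernel $\Ker u$.
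\end{proof}

The first application concerns the modules \eqref{e1}.

\begin{proposition}\label{p2}
Let $A\subset\End(E)$ be the subalgebra generated by idempotents
$p_1,\dots,p_r$. If $A/hA$ is semisimple, then
\[
E=\Bigl(\sum_j\Img p_j\Bigr)\oplus\Bigl(\bigcap_j\Ker p_j\Bigr).
\]
\end{proposition}

\begin{proof}
The nonempty products of the $p_j$ span a two-sided ideal $\ga$ of $A$.
The two submodules in question are $L=\ga E$ and
$K=\{v\in E:\ga v=0\}$. Choose $u\in\ga$ representing the unit element
of the image of $\ga$ in $A/hA$. Then $(1-u)p_j\in hA$, and since $p_j$
is idempotent,
\begin{equation}\label{e4}
(1-u)p_j=(1-u)p_j\cdot p_j\in hAp_j\subset h\ga.
\end{equation}
Therefore $(1-u)\ga\subset h\ga$, and by symmetry
$\ga(1-u)\subset h\ga$.

We have $uE\subset L$, and the first inclusion gives $(1-u)L\subset hL$.
So $E=L\oplus\Ker u$ by Proposition \ref{p1}. Since $u\in\ga$, we have
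$K\subset\Ker u$. Conversely, if $uv=0$, the second inclusion gives
$\ga v=\ga(1-u)v\subset h\ga v$. The elements of $\ga v$ are then
divisible by every power of $h$, so $\ga v=0$.
\end{proof}

The second application concerns the module \eqref{e2}.

\begin{proposition}\label{p3}
Let $A\subset\End(E)$ be a subalgebra. If $A/hA$ is semisimple, then
$E^*\ot_AE$ is a free $\kh$-module.
\end{proposition}

\begin{proof}
Write the $A$-module $E$ as $F/L$ with $F=A^r$. By semisimplicity there
is an $A$-linear projection of $F/hF$ onto the image of $L$. Lift its
values on the $r$ basis vectors to elements of $L$. This defines an
$A$-linear map $u:F\to L$ with
\[
(1-u)L\subset L\cap hF=hL,
\]
where the equality holds because $F/L=E$ has no torsion. By Proposition
\ref{p1}, the $A$-module $E\cong\Ker u$ is a direct summand of $F$.
Hence $E^*\ot_AE$ is a direct summand of the free $\kh$-module
$E^*\ot_AF=(E^*)^r$.
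\end{proof}

\noindent{\bf Remark 2.1.} Proposition \ref{p1} is a familiar form of
Nakayama's lemma. The projectivity of $E$ obtained in the last proof is
also classical: it is an easy case of the theory of hereditary orders
\cite{AG}, \cite{Re}. The contribution of this note is the reduction of
the flatness criterion to these facts by means of \eqref{e2} and
\eqref{e4}.

\medskip
We can now prove the criterion of Donin and Shnider, first for
decompositions \cite[Abstract and Remark 2.3.1]{DS} and then for
operators \cite[Proposition 2.5]{DS}.

\begin{proposition}\label{p4}
Let $V^{\ot2}=I_1\oplus\dots\oplus I_n$, let $I_{ih}$ be deformations of
the $I_i$, and put $A_{kh}=A_k(I_{1h},\dots,I_{nh})$. Assume that
\begin{equation}\tag{$*$}
A_{kh}/hA_{kh}\ \text{is semisimple for every }k\ge2.
\end{equation}
This holds, in particular, if all $A_k(I_1,\dots,I_n)$ are semisimple
and all $A_{kh}$ are splitting in $\End(V^{\ot k})[[h]]$. Then\\
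\hsp a) every pair $(I_{mh},J_{mh})$ is well situated;\\
\hsp b) every algebra $(V[[h]],J_{mh})$ is a flat deformation of
$(V,J_m)$;\\
\hsp c) the deformation $M(V[[h]];I_{1h},\dots,I_{nh})$ of
$M(V;I_1,\dots,I_n)$ is flat.
\end{proposition}

\begin{proof}
If $A_{kh}$ is splitting, then $A_{kh}/hA_{kh}=A_k(I_1,\dots,I_n)$ by
\eqref{e3}. This justifies the sentence following $(*)$. Now take
$E=V^{\ot k}[[h]]$ and $A=A_{kh}$. Part a) follows from \eqref{e1} and
Proposition \ref{p2}. By a), the module $E/J_{mh}^k$ is isomorphic to
the submodule $I_{mh}^{(k)}$ of $E$, so it is free, which is b). Part c)
follows from \eqref{e2} and Proposition \ref{p3}.
\end{proof}

\begin{proposition}\label{p5}
Let $V^{\ot2}=I_1\oplus\dots\oplus I_n$ be the decomposition into
eigenspaces of an operator $S$, with distinct eigenvalues
$\la_1,\dots,\la_n$. Let $S_h\in\End(V^{\ot2})[[h]]$ be equal to $S$ at
$h=0$. Assume that $A_k(S)$ is semisimple and $A_k(S_h)$ is splitting
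for every $k\ge2$. Then the $\la_i$ and $I_i$ deform in a unique way to
eigenvalues $\la_{ih}$ and eigensubmodules $I_{ih}$ of $S_h$, and
statements a), b), c) of Proposition \ref{p4} hold.
\end{proposition}

\begin{proof}
By \eqref{e3}, $A_2(S_h)/hA_2(S_h)=A_2(S)$, which has the basis
$1,S,\dots,S^{n-1}$. By Nakayama's lemma $1,S_h,\dots,S_h^{n-1}$ span
$A_2(S_h)$, so $q(S_h)=0$ for a monic polynomial $q$ of degree $n$ over
$\kh$. At $h=0$ it must be the minimal polynomial $\prod_i(x-\la_i)$ of
$S$. The roots are simple, so by Hensel's lemma
$q=\prod_i(x-\la_{ih})$ with $\la_{ih}\equiv\la_i \pmod h$. Any
eigenvalue of $S_h$ is a root of $q$, which gives the uniqueness.

The differences of the $\la_{ih}$ are invertible in $\kh$. So
$V^{\ot2}[[h]]$ is the direct sum of the modules
$I_{ih}=\Ker(S_h-\la_{ih})$, with the projectors
\begin{equation}\label{e5}
P_{ih}=\prod_{j\ne i}\frac{S_h-\la_{jh}}{\la_{ih}-\la_{jh}},
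\end{equation}
which reduce to the $P_i$ at $h=0$. Together with
$S_h=\sum_i\la_{ih}P_{ih}$, formula \eqref{e5} shows that
$A_k(S_h)=A_{kh}$ and $A_k(S)=A_k(I_1,\dots,I_n)$. Thus Proposition
\ref{p4} applies.
\end{proof}

\noindent{\bf Remarks 2.2.} 1. The only earlier argument for the general
criterion that we know of is the one in \cite{DS}. It first treats
operators over $\kk$. It then uses the vanishing of the Hochschild groups
$H^2$ and $H^1$ to trivialize the algebra $A_{kh}$ and its action, and
compares characters of subalgebras to obtain a) and b). For c) it
carries the hypotheses over from $E$ to $\End(E)$, using complete
reducibility for Lie algebras, with $\kk=\mathbb R$ or $\mathbb C$.
Propositions \ref{p1}--\ref{p3} replace all of these steps.

2. The last of those steps, Proposition 2.4 of the preprint \cite{DS},
does not hold as stated there. The operator
$B_h=\mathrm{diag}(0,1,2+h)$ generates the splitting algebra of all
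diagonal matrices. But $X\mapsto[B_h,X]$ has the seven eigenvalues $0$,
$\pm1$, $\pm(1+h)$, $\pm(2+h)$, and only five at $h=0$, so the algebra
it generates is not splitting. Formula \eqref{e2} makes this step
unnecessary.

\section{Applications}
\label{s3}

1). Consider generators $x_1,\dots,x_{k-1}$ with the braid relations
\[
x_sx_{s+1}x_s=x_{s+1}x_sx_{s+1},\qquad
x_rx_s=x_sx_r\quad(|r-s|\ge2),
\]
and let $\la,\mu,\nu\in\kk$ be distinct and nonzero. Adding the
relations $(x_s-\la)(x_s-\mu)=0$ gives the Hecke algebra. Adding instead
\[
y_s(x_s-\nu)=0,\qquad y_sx_{s\pm1}y_s=ay_s,\qquad
y_sy_{s\pm1}y_s=by_s,
\]
where $y_s=(x_s-\la)(x_s-\mu)$ and $a,b$ are suitable constants, gives
the Birman-Wenzl algebra \cite{BW}, in the presentation used in
\cite{DS}. Let $H_k$ stand for either algebra. As in \cite{DS}, an
operator $S$ on $V^{\ot2}$ is a Hecke, respectively Birman-Wenzl,
\emph{symmetry} if for every $k$ the operators $S_s$ satisfy the
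relations of $H_k$, the constants being such that all $H_k$ are
semisimple. A \emph{deformation} of the symmetry is a deformation $S_h$
of $S$ which satisfies the same relations, with the constants replaced by
deformations of them.

For such an $S_h$, formula \eqref{e5} gives the projectors onto its
eigensubmodules $I_{ih}$, and $A_{kh}=A_k(S_h)$. The generators of
$A_{kh}/hA_{kh}$ satisfy the relations with the undeformed constants. So
this algebra is a quotient of $H_k$ and is semisimple, which is $(*)$.
Nothing has to be known about how $H_k$ varies with the constants.
Proposition \ref{p4} now gives

\begin{proposition}\label{p6}
For any deformation $S_h$ of a Hecke or Birman-Wenzl symmetry, the pairs
$(I_{mh},J_{mh})$ are well situated, and the associated deformations of
the quadratic algebras and of the quantum semigroup are flat.
\end{proposition}

This is Proposition 3.1 of \cite{DS}, where the case in which $S$ is the
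flip is attributed to \cite{GGS}. Hecke symmetries and their quadratic
algebras were studied by Gurevich \cite{Gu}.

\medskip
2). Let $\kk=\mathbb C$, let $\g$ be a semisimple Lie algebra, and let
$V[[h]]$ be a module over the Drinfeld-Jimbo algebra $U_h(\g)$ deforming
a finite-dimensional $\g$-module $V$. Put $S_h=\sigma R$, where $\sigma$
is the flip and $R$ is the action of the universal R-matrix. Here we
check $(*)$ along the lines of \cite{DS}.

Let $t$ be the split Casimir operator on $V^{\ot2}$, normalized by
$R_{21}R\equiv1+2ht\pmod{h^2}$, and let $B_k\subset\End(V^{\ot k})$ be
generated by all $\sigma_s$ and $t_s$. This algebra contains the operator
$t^{rs}$ which applies $t$ to the factors $r$ and $s$, for any $r<s$.
Give $V$ a Hermitian metric invariant under a compact form of $\g$. Then
$t$ is a real linear combination of operators $d\ot d$ with $d$
skew-Hermitian, so the commuting operators $\sigma$ and $t$ are
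self-adjoint. Thus $B_k$ is closed under taking adjoints, and is
therefore semisimple. Let $I_1,\dots,I_n$ be the joint eigenspaces of
$\sigma$ and $t$, with eigenvalues $\varepsilon_i=\pm1$ and $c_i$. Then
$B_k=A_k(I_1,\dots,I_n)$.

We quote Drinfeld's equivalence theorem \cite{Dr1}, \cite{Dr2} in the
form it takes for braid group representations (see
\cite[Chapter XIX]{Ka}). There is a formal series $\Phi$ in two
noncommuting variables with constant term $1$, and for each $k$ there is
$f_k\in\End(V^{\ot k})[[h]]$ congruent to $1$ modulo $h$, such that
\begin{equation}\label{e6}
f_k^{-1}(S_h)_sf_k=\phi_s^{-1}\,\sigma_se^{ht_s}\,\phi_s,
\qquad 1\le s<k,
\end{equation}
where $\phi_1=1$ and $\phi_s=\Phi\bigl(h\sum_{r<s}t^{rs},\,ht_s\bigr)$
for $s>1$. In particular, $\phi_s\in1+hB_k[[h]]$.

For $k=2$ this shows that $S_h$ has the distinct eigenvalues
$\la_{ih}=\varepsilon_ie^{hc_i}$, with eigensubmodules
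$I_{ih}=f_2(I_i[[h]])$. The projectors are still given by \eqref{e5},
now read over $\mathbb C((h))$. So \eqref{e6} implies
\[
f_k^{-1}(P_{ih})_sf_k=\phi_s^{-1}P_{i,s}\phi_s .
\]
The right-hand sides lie in $B_k[[h]]$, and at $h=0$ they generate
$B_k$. By Nakayama's lemma $f_k^{-1}A_{kh}f_k=B_k[[h]]$. Hence
$A_{kh}/hA_{kh}\cong B_k$ is semisimple, and Proposition \ref{p4} gives

\begin{proposition}\label{p7}
Let $S_h$ be the Yang-Baxter operator of a $U_h(\g)$-module $V[[h]]$.
Then $V^{\ot2}[[h]]$ is the direct sum of the eigensubmodules $I_{ih}$
of $S_h$, the pairs $(I_{mh},J_{mh})$ are well situated, and the algebras
$(V[[h]],J_{mh})$ and $M(V[[h]];I_{1h},\dots,I_{nh})$ are flat
deformations.
\end{proposition}

This is Proposition 3.2 of \cite{DS}, which refers to \cite{DS1} for a
second proof of this special case.

\end{document}
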